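\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Div}{\mathcal{D}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Col}{\mathcal{F}}
\newcommand{\Fan}{\mathscr{F}}
\newcommand{\Env}{\mathcal{U}}

\begin{document}

\title{Multiplication on spherical varieties and Hilbert's tenth problem}
\author{Claude}
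\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 11U05, 17B10}

\begin{abstract}
We show that the product of two irreducible submodules in the coordinate ring of an affine spherical variety obeys no general rule of Littlewood--Richardson type. Every system of Diophantine equations occurs as the condition for a summand to be missing from such a product, even when one factor is fixed. In particular, on a single factorial spherical variety it is undecidable whether a given linear family of triples of weights occurs in the multiplication.

The same holds for cyclic submodules under a non-reductive group. In contrast, we give a polyhedral formula for the colored fan of a non-reductive spherical embedding.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Luna and Vust~\cite{LV83}, many questions on spherical varieties have been translated into questions on lattices and polyhedral cones. A basic one has resisted. Let $X$ be an affine spherical variety under a connected reductive group $G$. Its coordinate ring is a direct sum of distinct irreducible modules $V(\lambda)$, and one would like to know for which triples of weights the inclusion
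\begin{equation}\label{eq:problem}
V(\nu)\subseteq V(\lambda)\cdot V(\mu)
\end{equation}
holds in $\CC[X]$.

Two conditions are necessary. The module $V(\nu)$ must occur in $V(\lambda)\otimes V(\mu)$, and $\lambda+\mu-\nu$ must lie in the cone of the spherical roots. In~\cite{Pe26} Pezzini extends the embedding theory and the second condition to non-reductive groups. In Section~7 of that paper he singles out the search for a general combinatorial criterion for~(\ref{eq:problem}) as a major open problem of the subject.

The model for such a criterion is the case $X=G$. There~(\ref{eq:problem}) is the tensor product problem, and it is decided by the existence of a lattice point in a polytope depending linearly on the weights (see~\cite{BZ01}). Other cases have been studied by Ruitenburg~\cite{Ru89}, by Graham and Hunziker~\cite{GH09}, and by Bravi and Gandini~\cite{BG21}, who propose tensor product rules for reductive pairs of type~$A$. Sporadic failures of the necessary conditions are known. They appear in the work of Bravi, Gandini and Maffei~\cite{BGM16}, and classically as the non-trivial zeros of the Clebsch--Gordan coefficients, which lead to particular Diophantine equations (see~\cite{RVSR93}).

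In this paper we prove that \emph{all} Diophantine equations appear. Our main result is Theorem~\ref{thm:main}. Given any system of polynomial equations with integer coefficients, it provides a factorial affine spherical variety, weights $\mu$ and $\gamma$, and weights $\lambda(x)$ depending affinely on a vector $x$ of natural numbers. The triples
\[
\bigl(\lambda(x),\;\mu,\;\lambda(x)+\mu-\gamma\bigr)
\]
satisfy both necessary conditions, and those that fail~(\ref{eq:problem}) correspond bijectively to the solutions of the system. Since $\mu$ is fixed, the phenomenon is already present at the level of Pieri rules.

Together with Matiyasevich's theorem, this yields a single variety on which it is undecidable whether~(\ref{eq:problem}) holds along a given linear family of triples. Hence no criterion can be formulated with lattice points in polyhedra, congruences or finite automata, not even one tailored to that variety (Corollary~\ref{cor:undecidable} and Remark~\ref{rem:norule}).

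This is the sense in which we answer the problem negatively. Each individual triple can of course be tested. In fact, for fixed $\lambda+\mu-\nu$ the inclusion~(\ref{eq:problem}) is always described by polynomial equations and inequations (Proposition~\ref{prop:constructible}). Our theorem says that these equations are arbitrarily complicated. We prove no lower bound on the complexity of testing one triple. Our examples have solvable generic stabilizers, so they do not bear on the conjectural rules for symmetric varieties.

Section~\ref{s:first} contains the general statements. The varieties used in the proof are introduced in Section~\ref{s:family}, and the theorem is proved in Section~\ref{s:universality}. Subsystems of type $A_1$ are used to produce quadratic equations, and subsystems of type $A_2$ to impose several of them simultaneously.

In Section~\ref{s:P} we turn to non-reductive groups. We first deduce that the submodules generated by the $V(\lambda)$ are equally complicated. We then solve a second problem of~\cite{Pe26}, stated in its Remark~4.17: to recover the colored fan of an embedding from its colored $P$-fan. Here the answer is polyhedral, and needs no classification (Theorem~\ref{thm:fans}).

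\section{Notations and basic assumptions}\label{s:notations}

The ground field is $\CC$, and $\NN$ contains $0$. Let $G$ be a connected reductive group, $B$ a Borel subgroup, $T\subseteq B$ a maximal torus and $S$ the set of simple roots. We denote by $U_-$ the unipotent radical of the opposite Borel subgroup, by $\Env$ the enveloping algebra of its Lie algebra, and by $E_\alpha,F_\alpha$ ($\alpha\in S$) the Chevalley generators. Groups act on functions by $(gf)(x)=f(g^{-1}x)$.

Our references for spherical varieties are~\cite{Kn91} and~\cite{Ti11}. If $X$ is spherical, then $\Xi(X)$ is the lattice of weights of the $B$-eigenvectors in $\CC(X)$. We fix a point in the open $B$-orbit, and let $f_\chi$ be the eigenvector of weight $\chi$ with value $1$ at that point. Thus $f_{\chi+\chi'}=f_\chi f_{\chi'}$. A $B$-stable prime divisor $D$ defines the functional $\rho(D)\colon\chi\mapsto\operatorname{ord}_D(f_\chi)$.

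If $X$ is affine, then
\[
\CC[X]=\bigoplus_{\lambda\in\Gamma(X)}V(\lambda),
\]
where $\Gamma(X)$ is the weight monoid. The span of all products of an element of $V(\lambda)$ and an element of $V(\mu)$ is denoted by $V(\lambda)\cdot V(\mu)$. We set
\[
\M(X)=\left\{(\lambda,\mu,\nu)\in\Gamma(X)^3\;\middle|\;V(\nu)\subseteq V(\lambda)\cdot V(\mu)\right\}.
\]
A triple is in $\M(X)$ if and only if some highest weight vector of weight $\nu$ in $V(\lambda)\otimes V(\mu)$ has non-zero image in $\CC[X]$. The differences $\lambda+\mu-\nu$ of these triples generate a convex cone $\T(X)$, which is also generated by the spherical roots.

A subset of a lattice is \emph{semilinear} if it is a finite union of translates of finitely generated monoids. By~\cite{GS66}, semilinear sets are stable under Boolean operations, and under images and inverse images by affine maps. In particular, any rule asking for a lattice point in a rational polyhedron whose inequalities depend linearly on $(\lambda,\mu,\nu)$ defines a semilinear set of triples.

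\section{First properties of the multiplication}\label{s:first}

In this section $X$ is any affine spherical variety.

\begin{proposition}\label{prop:constructible}
Let $\gamma\in\Xi(X)$ be a sum of simple roots. There are a vector $v$ and a matrix $A(\lambda,\mu)$, with entries polynomial in $\lambda$ and $\mu$, such that for all $\lambda,\mu\in\Gamma(X)$ we have
\[
(\lambda,\mu,\lambda+\mu-\gamma)\in\M(X)\quad\Longleftrightarrow\quad v\in\operatorname{im}A(\lambda,\mu).
\]
\end{proposition}

\begin{proof}
The map $\chi\mapsto F_\alpha f_\chi/f_\chi$ is additive. By the Leibniz rule and induction, for each $u\in\Env$ the map $\chi\mapsto uf_\chi/f_\chi$ is polynomial, with values in a finite-dimensional subspace of $\CC(X)$.

The triple is in $\M(X)$ exactly when $f_{\lambda+\mu-\gamma}$ is a linear combination of the products $(uf_\lambda)(u'f_\mu)$, where $u,u'$ are monomials in the $F_\alpha$ of total weight $-\gamma$. Dividing by $f_\lambda f_\mu$ gives the statement, with $v=f_{-\gamma}$.
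\end{proof}

Non-linear equations appear as soon as a simple root $\alpha$ is a spherical root. Recall from~\cite[Section~1.4]{Lu01} that in this case exactly two $B$-stable prime divisors $D^+,D^-$ are moved by the minimal parabolic subgroup $P_\alpha$. Writing $\chi^\pm=\langle\chi,\rho(D^\pm)\rangle$, we have $\chi^++\chi^-=\langle\chi,\alpha^\vee\rangle$ and $\alpha^+=\alpha^-=1$. For $G=\SL(2)\times(\CC^*)^2$ acting on $\CC^2\oplus\CC^2$, the following criterion is the classical description of the zeros of degree one of the Clebsch--Gordan coefficients.

\begin{proposition}\label{prop:typea}
Let $\alpha\in S$ be a spherical root of $X$, and let $\lambda,\mu\in\Gamma(X)$. Then $(\lambda,\mu,\lambda+\mu-\alpha)$ is in $\M(X)$ if and only if $\lambda^+\mu^-\neq\lambda^-\mu^+$. If $\rho(D^+)\neq\rho(D^-)$, then $\M(X)$ is not semilinear.
\end{proposition}

\begin{proof}
Set $m=\langle\lambda,\alpha^\vee\rangle$ and $n=\langle\mu,\alpha^\vee\rangle$. If $mn=0$, both conditions fail. Otherwise, up to scalars, the only highest weight vector of weight $\lambda+\mu-\alpha$ in the tensor product is
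\[
n\,F_\alpha f_\lambda\otimes f_\mu-m\,f_\lambda\otimes F_\alpha f_\mu .
\]
Its image is $f_\lambda f_\mu\cdot F_\alpha f_\chi/f_\chi$, where $\chi=n\lambda-m\mu$. This vanishes if and only if $f_\chi$ is a $P_\alpha$-eigenvector. Invertible functions on the open $P_\alpha$-orbit are eigenvectors, so the condition is $\chi^+=\chi^-=0$. Since $\chi^+=-\chi^-=\lambda^+\mu^--\lambda^-\mu^+$, the first assertion follows.

If $\rho(D^+)$ and $\rho(D^-)$ are distinct, they are linearly independent. Consider the set of all $(\lambda^+,\lambda^-,\mu^+,\mu^-)$ with $\lambda,\mu\in\Gamma(X)$ and $\lambda^+\mu^-=\lambda^-\mu^+$. Taking for $\lambda$ and $\mu$ multiples of the same weight, we see that its Zariski closure is the whole irreducible quadric. But the closure of a semilinear set is a finite union of affine subspaces.
\end{proof}

\section{A family of spherical varieties}\label{s:family}

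Let $G_0$ be a simply connected semisimple group. We use for it the notations $S$, $U_-$, $\Env$ of Section~\ref{s:notations}, and we denote by $B_0$ its Borel subgroup and by $\omega_\alpha$ its fundamental weights. For $\alpha\in S$ let $z_\alpha\colon U_-\to\CC$ be the additive character such that $z_\alpha(\exp(tF_\beta))=-\delta_{\alpha\beta}t$ for all $\beta\in S$.

\begin{definition}\label{def:X}
Let $S_1,\ldots,S_p$ be disjoint non-empty subsets of $S$, called \emph{blocks}. We set
\[
\zeta_j=\sum_{\alpha\in S_j}z_\alpha,\qquad N=\bigcap_{j=1}^p\ker\zeta_j\subseteq U_-,\qquad X=\operatorname{Spec}\CC[G_0/N].
\]
\end{definition}

For each $j$ choose a cocharacter that takes one and the same positive value on all roots of $S_j$, and vanishes on the other simple roots. These cocharacters normalize $N$. They define an action of $G=G_0\times(\CC^*)^p$ on $X$, where the torus acts by right translations. The blocks correspond to the ``combs'' of Luna's classification~\cite{Lu01}.

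We write a weight of $G_0$ as $m=\sum m_\alpha\omega_\alpha$. For $a\in\NN^p$ we define a function on the open subset $B_0U_-$ of $G_0$ by
\[
f_{m,a}(bu)=m(b)^{-1}\,\zeta_1(u)^{a_1}\cdots\zeta_p(u)^{a_p}.
\]

\begin{lemma}\label{lemma:X}
The scheme $X$ is a factorial affine spherical $G$-variety. Up to scalars, the $B$-eigenvectors in $\CC[X]$ are the functions $f_{m,a}$ such that
\begin{equation}\label{eq:monoid}
m\text{ is dominant, and }\;m_\alpha\geq a_j\;\text{ for all $j$ and all }\alpha\in S_j.
\end{equation}
In particular, the monoid $\Gamma(X)$ is free.
\end{lemma}

\begin{proof}
The functions $\zeta_j$ identify $U_-/N$ with $\CC^p$, and the torus scales them by linearly independent characters. Hence the $B$-eigenvectors on $B_0U_-/N$ are the multiples of the $f_{m,a}$, and they have pairwise distinct weights.

The complement of $B_0U_-$ is the union of prime divisors $D_\alpha$ ($\alpha\in S$), and $f_{m,0}$ has divisor $\sum m_\alpha D_\alpha$. Extend $z_\alpha$ to a left $B_0$-invariant rational function on $G_0$. It is not constant, and $z_\alpha f_{\omega_\alpha,0}$ is a matrix coefficient of a fundamental representation. So $z_\alpha$ has a simple pole along $D_\alpha$ and no other pole. Therefore $\zeta_j$ has order $-1$ along $D_\alpha$ if $\alpha\in S_j$. It has order $0$ along the other $D_\alpha$, because these divisors are stable under right translation by $U_-$, which adds arbitrary constants to $\zeta_j$. This gives~(\ref{eq:monoid}).

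The monoid defined by~(\ref{eq:monoid}) is freely generated by the pairs $(\omega_\alpha,0)$ and one further pair for each block. The corresponding irreducible submodules generate a $G$-stable subalgebra containing all $B$-eigenvectors, so they generate $\CC[G_0/N]$. This ring is multiplicity free. It is factorial because $\CC[G_0]$ is factorial and $N$ is unipotent.
\end{proof}

From now on we identify an element of $\Gamma(X)$ with the pair $(m,a)$. Subtracting a root $\alpha\in S_j$ does not change the character of $(\CC^*)^p$, so it replaces $m$ by $m-\alpha$ and lowers $a_j$ by $1$. We set
\[
S'=S_1\cup\ldots\cup S_p,\qquad\gamma=\sum_{\alpha\in S'}\alpha .
\]

Let $\lambda=(m,a)$ and $\mu=(n,b)$ be in $\Gamma(X)$, and assume $m_\alpha,n_\alpha\geq1$ for all $\alpha\in S'$. No simple root occurs twice in $\gamma$. Hence each vector of weight $\lambda+\mu-\gamma$ in $V(\lambda)\otimes V(\mu)$ is of the form $u(f_{m,a}\otimes f_{n,b})$, for a unique $u\in\Env\otimes\Env$ of weight $-\gamma$.

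\begin{definition}
The \emph{symbol} of this vector is the image of $u$ under the algebra homomorphism
\[
\Env\otimes\Env\to\CC[s_\alpha,t_\alpha\mid\alpha\in S],\qquad F_\alpha\otimes1\mapsto s_\alpha,\quad1\otimes F_\alpha\mapsto t_\alpha .
\]
We denote by $W$ the vector space of the symbols of the highest weight vectors of weight $\lambda+\mu-\gamma$.
\end{definition}

\begin{proposition}\label{prop:symbol}
The image in $\CC[X]$ of a highest weight vector of weight $\lambda+\mu-\gamma$ depends only on its symbol, and depends on it linearly. Suppose that $b_j=2$ and $c_j:=a_j+2-|S_j|\geq0$ for all $j$, and that the symbol is
\[
\prod_{\alpha\in S'}(s_\alpha-r_\alpha t_\alpha),\qquad r_\alpha\in\CC .
\]
Then the image is zero if and only if one of the numbers
\begin{equation}\label{eq:Phi}
\Phi_j=\Bigl(c_j-\sum_{\alpha\in S_j}r_\alpha\Bigr)^2-c_j-\sum_{\alpha\in S_j}r_\alpha^2\qquad(1\leq j\leq p)
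\end{equation}
is zero.
\end{proposition}

\begin{proof}
The image is a $B$-eigenvector of known weight or zero, so it is determined by its restriction to $U_-$. Restriction to $U_-$ commutes with $\Env$, and for $\alpha\in S_j$ the operator $F_\alpha$ acts on $\CC[\zeta_1,\ldots,\zeta_p]$ as $\partial/\partial\zeta_j$. The restriction is therefore computed as follows. In the symbol we substitute $s_\alpha=\partial/\partial\zeta_j$ and $t_\alpha=\partial/\partial\zeta'_j$ for $\alpha\in S_j$. We apply the resulting operator to $\prod_j\zeta_j^{a_j}(\zeta'_j)^{b_j}$, and we set $\zeta'=\zeta$. This proves the first assertion.

For a symbol as in the statement, the result is a product over the blocks. Let $e_1,e_2$ be the first two elementary symmetric functions of the $r_\alpha$ with $\alpha\in S_j$. The $j$-th factor is
\[
\frac{a_j!}{c_j!}\bigl(c_j(c_j-1)-2c_je_1+2e_2\bigr)\zeta_j^{c_j}=\frac{a_j!}{c_j!}\,\Phi_j\,\zeta_j^{c_j}.\qedhere
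\]
\end{proof}

It remains to compute $W$. The vectors we consider are annihilated by $E_\alpha$ for $\alpha\notin S'$. They lie in the tensor product of two irreducible modules of the Levi subgroup with simple roots $S'$. Hence $W$ is the tensor product of the analogous spaces attached to the connected components of $S'$ in the Dynkin diagram. We need two kinds of components.

\begin{lemma}\label{lemma:components}
\begin{enumerate}
\item For a component $\{\alpha\}$ of type $A_1$, the space of symbols is spanned by $s_\alpha-(m_\alpha/n_\alpha)t_\alpha$.
\item\label{lemma:components:A2} Let $\{\alpha,\beta\}$ be a component of type $A_2$. Suppose that, for integers $\ell\geq7$ and $h\geq1$, we have
\begin{equation}\label{eq:A2weights}
n_\alpha=n_\beta=\ell,\qquad m_\alpha=(\ell+2)h+1,\qquad m_\beta=2(\ell-1)h-2 .
\end{equation}
Set
\[
\Delta=\frac{(\ell+5)h+3}{2\ell+1},
\]
so that $h/2<\Delta\leq h$. Then the space of symbols has a basis consisting of the two products $(s_\alpha-r_\alpha t_\alpha)(s_\beta-r_\beta t_\beta)$ with
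\[
(r_\alpha,r_\beta)=(h,\,2h)\qquad\text{and}\qquad(r_\alpha,r_\beta)=(h+\Delta,\,2h-\Delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is clear. For the second, write
\begin{multline*}
u=\xi_1\,F_\alpha F_\beta\otimes1+\xi_2\,F_\beta F_\alpha\otimes1+\eta_1\,F_\alpha\otimes F_\beta+\eta_2\,F_\beta\otimes F_\alpha\\
+\theta_1\,1\otimes F_\alpha F_\beta+\theta_2\,1\otimes F_\beta F_\alpha .
\end{multline*}
The corresponding vector is annihilated by $E_\alpha$ and $E_\beta$ if and only if
\[
\begin{aligned}
(m_\alpha+1)\xi_1+m_\alpha\xi_2+n_\alpha\eta_2&=0,&\qquad(n_\alpha+1)\theta_1+n_\alpha\theta_2+m_\alpha\eta_1&=0,\\
m_\beta\xi_1+(m_\beta+1)\xi_2+n_\beta\eta_1&=0,&n_\beta\theta_1+(n_\beta+1)\theta_2+m_\beta\eta_2&=0.
\end{aligned}
\]
For each $(\eta_1,\eta_2)$ there is exactly one solution. Adding the two equations in each column, we see that the symbols are the polynomials
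\[
\xi\,s_\alpha s_\beta+\eta_1\,s_\alpha t_\beta+\eta_2\,t_\alpha s_\beta+\theta\,t_\alpha t_\beta
\]
such that
\[
(m_\alpha+m_\beta+1)\xi+n_\beta\eta_1+n_\alpha\eta_2=0,\qquad(n_\alpha+n_\beta+1)\theta+m_\alpha\eta_1+m_\beta\eta_2=0 .
\]
They form a space of dimension $2$. Under~(\ref{eq:A2weights}) we have $m_\alpha+m_\beta+1=3\ell h$, so this space contains $(s_\alpha-r_\alpha t_\alpha)(s_\beta-r_\beta t_\beta)$ if and only if
\[
r_\alpha+r_\beta=3h,\qquad(2\ell+1)r_\alpha r_\beta=m_\alpha r_\beta+m_\beta r_\alpha .
\]
Using $2m_\alpha+m_\beta=2(2\ell+1)h$, one checks these equations for $(h,2h)$ and for
\[
\left(\frac{3m_\alpha}{2\ell+1},\,\frac{3m_\beta}{2(2\ell+1)}\right)=(h+\Delta,\,2h-\Delta).
\]
The two products are not proportional.
\end{proof}

\begin{remark}
The idea of looking for decomposable symbols comes from the Bethe ansatz: the weight functions of Schechtman and Varchenko~\cite{SV91} factor in this way once commutators are set to zero. The weights in~(\ref{eq:A2weights}) are chosen so that both solutions are affine functions of $h$.
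\end{remark}

\begin{example}\label{ex:Pell}
Let $G_0=\SL(2)\times\SL(2)$, with one block containing both simple roots. Fix $\mu=((2,2),2)$, and let $\lambda=((k,k),a)$ with $k\geq a\geq1$. Then
\[
2\Phi_1=(k-2a)^2-2a(a+1).
\]
So $V(\lambda+\mu-\gamma)$ is missing from $V(\lambda)\cdot V(\mu)$ exactly at the solutions of a Pell equation, namely $(a,k)=(1,4),(8,28),(49,168),\ldots$
\end{example}

\section{The universality theorem}\label{s:universality}

\begin{theorem}\label{thm:main}
Let $Z\subseteq\NN^d$ be the set of solutions of a finite system of polynomial equations with integer coefficients. There exist
\begin{itemize}
\item a factorial affine spherical variety $X$ with free weight monoid, under the product of a special linear group and a torus,
\item an integer $e\geq d$ and linearly independent weights $\lambda_0,\ldots,\lambda_e\in\Gamma(X)$,
\item weights $\mu\in\Gamma(X)$ and $\gamma\in\T(X)$,
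\end{itemize}
such that, setting
\[
\lambda(x)=\lambda_0+x_1\lambda_1+\ldots+x_e\lambda_e,\qquad\nu(x)=\lambda(x)+\mu-\gamma,
\]
the following statements hold.
\begin{enumerate}
\item\label{thm:main:tensor} For all $x\in\NN^e$ the weight $\nu(x)$ is in $\Gamma(X)$, and $V(\nu(x))$ occurs in $V(\lambda(x))\otimes V(\mu)$.
\item\label{thm:main:bijection} The projection to the first $d$ coordinates is a bijection
\[
\left\{x\in\NN^e\;\middle|\;V(\nu(x))\not\subseteq V(\lambda(x))\cdot V(\mu)\right\}\longrightarrow Z .
\]
\end{enumerate}
\end{theorem}

We first put the equations in a convenient form. The reduction to degree two is the usual one, due to Skolem. We identify polynomials of degree at most two in $x_1,\ldots,x_e$ with quadratic forms in $x_0,x_1,\ldots,x_e$ by setting $x_0=1$, and likewise affine functions with linear forms. We also set
\[
w=x_0+x_1+\ldots+x_e .
\]
On $\NN^e$ we have $w\geq1$, and every quadratic form is bounded in absolute value by a multiple of $w^2$.

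\begin{lemma}\label{lemma:quadrics}
There exist $e>d$, $p\geq2$, and integral quadratic forms $q_1,\ldots,q_p$ in $x_0,\ldots,x_e$ with the following properties. Each $q_j$ is positive definite on the real hyperplane $w=0$, and the set of their common zeros in $\NN^e$ projects bijectively onto $Z$.
\end{lemma}

\begin{proof}
Introduce a new variable for each monomial of degree at least two that divides a monomial of the system. For each new variable add an equation expressing it as the product of two variables attached to monomials of lower degree. The original equations become linear. We obtain equations $\psi_1=\ldots=\psi_{p-1}=0$ of degree at most two in $x_1,\ldots,x_{e-1}$, whose natural solutions project bijectively onto $Z$. Adding the equation $0=0$ if necessary, we have $p\geq2$. Set
\[
q_p=x_0^2+\ldots+x_{e-1}^2-x_0w,\qquad q_j=Kq_p+\psi_j\quad(j<p).
\]
For $x_0=1$, the equation $q_p=0$ says that $x_e=\sum_{i=1}^{e-1}(x_i^2-x_i)$, which is a natural number. On the hyperplane $w=0$ the functions $x_0,\ldots,x_{e-1}$ are coordinates, and $q_p$ is positive definite. So are all the $q_j$ if the integer $K$ is large.
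\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q_1,\ldots,q_p$ as in Lemma~\ref{lemma:quadrics}, and set $k=4(e+1)$ and $\ell=5k$.

\emph{Step 1: the variety.} Let $G_0$ be a special linear group of large rank. Choose $S'\subseteq S$ whose connected components are
\begin{itemize}
\item $p-1$ components $\{\alpha_i,\beta_i\}$ of type $A_2$, for $1\leq i<p$, and
\item $2kp$ components $\{\alpha^+_{j,i}\}$ and $\{\alpha^-_{j,i}\}$ of type $A_1$, for $1\leq j\leq p$ and $1\leq i\leq k$.
\end{itemize}
The block $S_j$ consists of the $2k$ roots $\alpha^\pm_{j,i}$, of $\alpha_j$ if $j<p$, and of $\beta_{j-1}$ if $j>1$. Thus the blocks are arranged in a chain, and two consecutive blocks are joined by a component of type $A_2$. Let $X$ and $\gamma$ be as in Section~\ref{s:family}.

\emph{Step 2: the equations.} For the moment let $h$ and $y_{j,i}$ be indeterminates, and let $\Delta$ be the affine function of $h$ defined in Lemma~\ref{lemma:components}. We attach to each root of $S'$ a \emph{base value}:
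\[
r^0_{\alpha^\pm_{j,i}}=h\pm y_{j,i},\qquad r^0_{\alpha_i}=h,\qquad r^0_{\beta_i}=2h-\Delta=\frac{3(\ell-1)h-3}{2\ell+1}.
\]
We also set $c_j=\kappa_jh$, where $\kappa_j$ is a rational number to be chosen. For these values the expression~(\ref{eq:Phi}) takes the form
\[
\Phi^0_j=\Psi_j(h)-2\sum_{i=1}^ky_{j,i}^2,
\]
where $\Psi_j\in\QQ[h]$ has degree at most two. The coefficient of $h^2$ in $\Psi_j$ is
\[
\delta_j=(\kappa_j-\sigma_j)^2-\sigma'_j .
\]
Here $\sigma_j$ is the sum of the coefficients of $h$ in the base values of the roots of $S_j$, and $\sigma'_j$ is the sum of their squares.

Choose $\kappa_j>\sigma_j$ so that $0<\delta_j<1/8$. Since $\sigma_j\leq2k+3$ and $\sigma'_j+\delta_j\leq2k+4$, and since $k\geq8$, we have $\kappa_j\leq4k$.

Each $q_j$ is positive definite on $w=0$. Hence there is a small rational $\varepsilon>0$ such that all the forms $\delta_jw^2+\varepsilon q_j$ are positive definite, and $|\varepsilon q_j|\leq w^2/8$ on $\NN^e$.

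Now put $h=Lw$, where $L\geq2$ is an integer divisible by the denominators of the $\kappa_j$, and consider the rational quadratic forms
\[
Q_j=\Psi_j(Lw)+\varepsilon L^2q_j .
\]
As $L$ grows, $Q_j/L^2$ tends to $\delta_jw^2+\varepsilon q_j$. We fix $L$ so large that each $Q_j$ is positive definite and satisfies $Q_j\leq h^2/2$ on $\NN^e$. Diagonalize $Q_j/2$ over $\QQ$, and write each of its $e+1$ coefficients as a sum of four rational squares. This gives rational linear forms $y_{j,1},\ldots,y_{j,k}$ in $x_0,\ldots,x_e$ such that $Q_j=2\sum_iy_{j,i}^2$.

With these choices, the following relations hold on $\NN^e$:
\begin{equation}\label{eq:base}
\Phi_j^0=-\varepsilon L^2q_j,\qquad|\Phi^0_j|\leq\frac{h^2}8,\qquad|y_{j,i}|\leq\frac h2,\qquad\tau_j:=c_j-\sum_{\alpha\in S_j}r^0_\alpha>0 .
\end{equation}

\emph{Step 3: the weights.} Let $\ell'\geq2\ell$ be an integer such that all the forms $\ell'y_{j,i}$ are integral. We define $\lambda(x)=(m,a)$ and $\mu=(n,b)$ as follows.
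\begin{itemize}
\item On each component $\{\alpha_i,\beta_i\}$, the coordinates of $m$ and $n$ are given by~(\ref{eq:A2weights}).
\item For $\alpha=\alpha^\pm_{j,i}$ we set $m_\alpha=\ell'(h\pm y_{j,i})$ and $n_\alpha=\ell'$.
\item For $\alpha\notin S'$ we set $m_\alpha=n_\alpha=0$.
\item For all $j$ we set $a_j=c_j+|S_j|-2$ and $b_j=2$.
\end{itemize}
The weight $\mu$ does not depend on $x$, and it is in $\Gamma(X)$. For $x\in\NN^e$ and $\alpha\in S_j$ we have
\[
m_\alpha\geq\ell h\geq4kh+2k\geq a_j\geq c_j>0 .
\]
By~(\ref{eq:monoid}), both $\lambda(x)$ and $\nu(x)$ are in $\Gamma(X)$.

The map $\lambda$ is affine and integral, so we can write $\lambda(x)=\lambda_0+\sum x_i\lambda_i$. Since it satisfies the homogeneous linear inequalities defining $\Gamma(X)$ on all of $\NN^e$, so does each $\lambda_i$. The $\lambda_i$ are linearly independent, because the positivity of $Q_1$ implies that $y_{1,1},\ldots,y_{1,k}$ span all linear forms in $x_0,\ldots,x_e$.

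\emph{Step 4: the product.} Fix $x\in\NN^e$. By Lemma~\ref{lemma:components}, the space $W$ has a basis of $2^{p-1}$ decomposable symbols $\prod(s_\alpha-r_\alpha t_\alpha)$. To obtain one of them, we select one root in each component $\{\alpha_i,\beta_i\}$. We set $r_\alpha=r_\alpha^0+\Delta$ for the selected roots, and $r_\alpha=r^0_\alpha$ for all the others. In particular $W\neq0$, which proves~(\ref{thm:main:tensor}).

By Proposition~\ref{prop:symbol}, the module $V(\nu(x))$ is missing from $V(\lambda(x))\cdot V(\mu)$ if and only if for \emph{every} selection \emph{some} $\Phi_j$ vanishes.

If $S_j$ contains no selected root, then $\Phi_j=\Phi^0_j$. If it contains exactly one selected root $\alpha$, then
\[
\Phi_j=\Phi_j^0-2\Delta\,(\tau_j+r^0_\alpha).
\]
If it contains two selected roots $\alpha,\beta$, then
\[
\Phi_j=\Phi_j^0-2\Delta\,(2\tau_j+r^0_\alpha+r^0_\beta-\Delta).
\]
The base value of a selected root is at least $h$, and $h/2<\Delta\leq h$. So in the last two cases~(\ref{eq:base}) gives $\Phi_j<\Phi^0_j-h^2<0$. Consequently $\Phi_j$ vanishes if and only if $S_j$ contains no selected root and $q_j(x)=0$.

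There are $p$ blocks and only $p-1$ selected roots, so every selection avoids some block. Hence $V(\nu(x))$ is missing if $q_1(x)=\ldots=q_p(x)=0$. Conversely, suppose $q_j(x)\neq0$ for some $j$, and select the roots
\[
\alpha_1,\ldots,\alpha_{j-1},\ \beta_j,\ldots,\beta_{p-1}.
\]
The only block avoided by this selection is $S_j$. Then none of $\Phi_1,\ldots,\Phi_p$ vanishes, and $V(\nu(x))$ is contained in the product.

Together with Lemma~\ref{lemma:quadrics} this proves~(\ref{thm:main:bijection}). Finally, $q_p$ is not identically zero on $\NN^e$, so some triple $(\lambda(x),\mu,\nu(x))$ is in $\M(X)$. This shows that $\gamma\in\T(X)$.
\end{proof}

\begin{remark}
The proof applies to any simply connected semisimple $G_0$ whose Dynkin diagram contains the subdiagram of Step~1. One may take any classical type in large rank, or a product of copies of $\SL(2)$ and $\SL(3)$.
\end{remark}

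\begin{corollary}\label{cor:undecidable}
There exist a factorial affine spherical variety $X$, weights $\mu\in\Gamma(X)$ and $\gamma\in\T(X)$, and a finitely generated free submonoid $\Lambda\subseteq\Gamma(X)$, such that no algorithm decides, given $\lambda\in\Gamma(X)$, whether
\[
V(\lambda+\xi+\mu-\gamma)\subseteq V(\lambda+\xi)\cdot V(\mu)\qquad\text{for all }\xi\in\Lambda .
\]
\end{corollary}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich (see~\cite{Ma93}), every recursively enumerable subset $R\subseteq\NN$ is the projection to the first coordinate of the set $Z$ of natural zeros of some integral polynomial. Choose $R$ not recursive, apply Theorem~\ref{thm:main} to $Z$, and set $\Lambda=\NN\lambda_2+\ldots+\NN\lambda_e$. The weight $\lambda=\lambda_0+x_1\lambda_1$ has the stated property if and only if $x_1\notin R$.
\end{proof}

For tensor products the analogous question is trivial, since the case $\xi=0$ implies all the others.

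\begin{remark}\label{rem:norule}
Consider any way of describing subsets of a lattice by finite data, such that one can decide whether a described set contains a given translate of a finitely generated monoid. By the corollary, the set $\M(X)$ of this one variety has no such description. This excludes semilinear sets, hence all polyhedral rules, with or without congruence conditions. It also excludes sets recognized by finite automata reading the digits of the weights.
\end{remark}

\section{Non-reductive groups}\label{s:P}

Let now $P$ be a connected linear algebraic group with Levi subgroup $G$, and let $P/H$ be spherical under $G$. Following~\cite{Pe26}, a \emph{$P$-embedding} is a normal $P$-variety containing $P/H$ as its open orbit.

For an affine $P$-embedding, Proposition~7.3 of~\cite{Pe26} gives local information on the $P$-submodule $P\cdot V(\lambda)$ generated by $V(\lambda)$. A full description of these submodules meets the same obstruction as the multiplication.

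\begin{corollary}
There exist a group $P$ with abelian unipotent radical, an affine $P$-embedding $X'$, a weight $\sigma$ and a finitely generated free submonoid $\Lambda\subseteq\Gamma(X')$, such that no algorithm decides, given $\lambda\in\Gamma(X')$, whether
\[
V(\lambda+\xi-\sigma)\subseteq P\cdot V(\lambda+\xi)\qquad\text{for all }\xi\in\Lambda .
\]
\end{corollary}

\begin{proof}
Take the $G$-variety $X$ and the data $\mu,\gamma,\Lambda$ of Corollary~\ref{cor:undecidable}. The variety $X'=X\times\CC$ is spherical under $G\times\CC^*$. Let $t$ be the last coordinate, and $\chi$ its weight. We let $f\in V(\mu)$ act by $(x,t)\mapsto(x,t+f(x))$, and obtain an action of $P=(G\times\CC^*)\ltimes V(\mu)$. For $\lambda\in\Gamma(X)$ we have
\[
P\cdot\bigl(V(\lambda)\,t\bigr)=V(\lambda)\,t\;\oplus\;V(\lambda)\cdot V(\mu).
\]
The assertion follows with $\sigma=\chi-\mu+\gamma$.
\end{proof}

We end by showing that the embedding theory is not affected by these phenomena. Recall from~\cite[Corollary~4.10]{Pe26} that the $P$-invariant valuations of $\CC(P/H)$ form a polyhedral subcone $V_P$ of the cone $V_G$ of the $G$-invariant ones. Let $X$ be a $P$-embedding and $\Fan(X)$ its colored fan as a $G$-variety. Its \emph{colored $P$-fan} $\Fan(X)^\uparrow$ consists of the colored cones of the $G$-orbits with $P$-stable closure, and it determines $X$ by~\cite[Theorem~4.15]{Pe26}. We compute $\Fan(X)$ from $\Fan(X)^\uparrow$.

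Let $\Div$ be the set of all $B$-stable prime divisors of $P/H$, and order $\QQ^\Div$ componentwise.

\begin{theorem}\label{thm:fans}
Let $v\in V_G$.
\begin{enumerate}
\item The set
\[
\Bigl\{c\in\QQ_{\geq0}^\Div\;\Bigm|\;v-\sum_{D\in\Div}c_D\,\rho(D)\in V_P\Bigr\}
\]
has a least element $c(v)$. We write $v^P=v-\sum_Dc_D(v)\rho(D)$.
\item Let $X$ be a $P$-embedding of $P/H$. Then $v$ lies in a cone of $\Fan(X)$ if and only if $v^P$ lies in the relative interior of some $(\Cone,\Col)\in\Fan(X)^\uparrow$. In this case, the element of $\Fan(X)$ containing $v$ in its relative interior is obtained as follows: for each $D$ with $c_D(v)>0$, add $\rho(D)$ to the generators of $\Cone$, and add $D$ to $\Col$ if it is a color.
\end{enumerate}
\end{theorem}

\begin{proof}
After replacing $P$ by a finite cover, we may assume that $\CC[P]$ is factorial. Let $f_D\in\CC[P]$ be an equation of the inverse image of $D\in\Div$. It is an eigenvector for $B$ on the left and for $H$ on the right. Let $M_D$ be the finite-dimensional span of its left $P$-translates. Then $f/f_D\in\CC(P/H)$ for all $f\in M_D$.

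We will use the following observation. Let $v'$ be a valuation invariant under a subgroup $K\subseteq P$, and let $0\neq f\in M_D$. Then $g\mapsto v'(gf/f)$ is a homomorphism $K\to\QQ$ with finite image, whence
\begin{equation}\label{eq:invariance}
v'(gf/f)=0\qquad\text{for all }g\in K .
\end{equation}

Define
\[
c_D=-\min\left\{v(f/f_D)\;\middle|\;0\neq f\in M_D\right\}\geq0 .
\]
The minimum is attained at $gf_D$ for general $g\in P$. By~(\ref{eq:invariance}) for $K=G$, it is also attained at a $B$-eigenvector of $M_D$.

By a construction of Sumihiro's (see~\cite{Su74}, \cite{LV83}), there is a $P$-invariant valuation $\overline v$ such that, for each $f\neq0$, we have $\overline v(f)=v(gf)$ for general $g\in P$. For $\chi\in\Xi(P/H)$, the function $f_\chi$ equals $\prod_Df_D^{\langle\chi,\rho(D)\rangle}$ up to a constant and a character of $P$. It follows that
\[
\overline v=v-\sum_Dc_D\,\rho(D),
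\]
so $c$ belongs to the set in the statement.

Let $c'$ be any element of that set, and put $v'=v-\sum c'_D\rho(D)\in V_P$. Fix $D$, and choose a $B$-eigenvector $f_Df_\chi\in M_D$ with $\langle\chi,v\rangle=-c_D$. Since it is regular on $P$, we have $\langle\chi,\rho(D)\rangle\geq-1$, and $\langle\chi,\rho(D')\rangle\geq0$ for all $D'\neq D$. Since it is a linear combination of translates of $f_D$, equation~(\ref{eq:invariance}) gives $\langle\chi,v'\rangle\geq0$. Therefore
\[
0\leq\langle\chi,v'\rangle\leq-c_D+c'_D .
\]
This proves the first part, with $c(v)=c$ and $v^P=\overline v$.

For the second part, let $Y$ be the center of $v$ on a normal $P$-equivariant completion of $X$, which exists by~\cite{Su74}. If a function $f$ is regular at the generic point of $\overline{PY}$, then a general translate $gf$ is regular at the generic point of $Y$. If moreover $f$ vanishes on $\overline{PY}$, then $gf$ vanishes on $Y$. Hence $\overline{PY}$ is the center of $v^P$. It meets $X$ if and only if $Y$ does. An invariant valuation has as its center the closure of a $G$-orbit exactly when it lies in the relative interior of the cone of that orbit. This gives the first assertion.

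It remains to determine the $B$-stable prime divisors of $X$ that contain $Y\cap X$. Those outside $P/H$ are $P$-stable, so they contain it if and only if they contain $PY\cap X$. Let $D\in\Div$ be such that its closure $\overline D$ does not contain $PY$. By~(\ref{eq:invariance}), the divisor of $f_D/gf_D$ is $\overline D-g\overline D$. For general $g$ the divisor $g\overline D$ does not contain $Y$, so this function is a local equation of $\overline D$ at the generic point of $Y$. Its valuation is $c_D(v)$. Thus $\overline D$ contains $Y$ if and only if $c_D(v)>0$.
\end{proof}

Every element of $\Fan(X)$ contains a point of $V_G$ in its relative interior, so the theorem describes the whole colored fan. It also answers the other question of~\cite[Remark~4.17]{Pe26}. The colored fans of the $P$-embeddings of $P/H$ are exactly those produced by this rule from the strictly convex colored $P$-fans.

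\end{document}
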